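\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OS}{\mathcal O_S}
\newcommand{\OA}{\mathcal O_A}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
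\DeclareMathOperator{\adj}{adj}

\title{Critical point and anomalous scaling of the $\psi^4_d$ fermionic theory\\ at arbitrary coupling, including the local model in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N\ge4$ symplectic fermions on $\Z^d$, $d=1,2,3$, with a repulsive quartic interaction of arbitrary strength and a kinetic term of order $\alpha=d/2+\epsilon\le2$. The parameter $\epsilon>0$ is not assumed to be small, so the nearest-neighbor model in three dimensions is included. We prove that the model has a critical point, where the density susceptibility and the correlation volume diverge, and that its critical behavior is anomalous. The crossover exponent, which equals $1$ in the free theory, is at most $(d+\alpha)/(3\alpha)$; for the local three-dimensional model this is $5/6$. The field susceptibility also violates the Gaussian law. The proof has no small parameter. It rests on the fact that the partition function is a hyperbolic polynomial, which yields correlation inequalities and a positive random walk representation all the way down to the critical point.
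\end{abstract}

\tableofcontents

\section{Introduction}

The Renormalization Group (RG) predicts that, below the upper critical dimension, a quartic interaction of any strength changes the critical exponents of a free field. For field theories that are not exactly solvable, this has been verified mostly in the presence of a small parameter. A standard way to produce one is to replace the Laplacian by a fractional power, tuned so that the interaction is within $\epsilon$ of being marginal. Non-Gaussian fixed points and anomalous exponents have been obtained in this way for fermions \cite{GK85} and for bosons \cite{BMS03,Sl18}.

A particularly transparent example is the model of $N$ symplectic fermions with propagator $|k|^{-d/2-\epsilon}$. Giuliani, Mastropietro and Rychkov \cite{GMR21} constructed its fixed point for small $\epsilon$; see also \cite{Gr24}. Together with Scola \cite{GMRS24}, they then proved that the density $\psi^2$ has an anomalous dimension, analytic in $\epsilon$ near $0$. One of their motivations is the \emph{local} symplectic fermion model in $d=3$, which has been studied in condensed matter theory and in de Sitter holography \cite{LN07,AHS11}. Its kinetic term corresponds to $\epsilon=1/2$. Reaching $\epsilon$ of order one, and the local model in particular, is posed as an open problem in \cite[Section 8.1.5]{GMR21}. Constructive RG has not reached this regime. The usual non-perturbative tools also seem to be missing, since the model is not reflection positive and is not defined by a probability measure.

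In this paper we show that, for repulsive interactions, the model has a different kind of positivity, which is strong enough to replace them. We work on the lattice, with any coupling $\lambda>0$, any even $N\ge4$ and any $0<\epsilon\le2-d/2$, and we prove two \textbf{main results}.
\begin{enumerate}
\item The zeros of the partition function in the mass parameter are real. Above the edge of the zeros the infinite-volume correlations exist and are analytic. The edge is a critical point: the density susceptibility diverges there at least as fast as in the free theory, and the correlation volume diverges too.
\item The critical behavior is not the Gaussian one. There are two scalar bilinears, the density and the flavor anisotropy. In the free theory they scale in the same way. We prove that the interaction separates them by a power law, with an explicit exponent. In the language of scaling theory, their dimensions differ by at least $2\epsilon/3$, that is, by at least $1/3$ in the local three-dimensional model. We also prove that the Gaussian law fails for the field susceptibility.
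\end{enumerate}
To our knowledge, these are the first rigorous results on the critical behavior of this model in the strongly coupled regime. They are inequalities. We do not construct a scaling limit, prove that the exponents exist, or identify the universality class; see Remark \ref{rem:scope}.

Several ingredients come from earlier work. The reality of the zeros is an application of the Lieb--Sokal lemma \cite{LS81}, in the tradition of \cite{HL72}. Closely related polynomials are known to be real-rooted from the theory of mixed determinants \cite{BB08,MSS15,LR16}, and Lee--Yang theorems for other fermionic systems appear in \cite{SS91,RMZT26}. The random walk representation is the one of Brydges, Fr\"ohlich and Spencer \cite{BFS82}. Its weights are continuous-time relatives of those of Helmuth's loop-weighted walk \cite{He16}, which represents a loop model with a negative number of components and was shown there to be diffusive in high dimensions. Lemma \ref{lem:third} adapts the third moment argument by which Lawler \cite{La88} bounded the growth exponent of the loop-erased random walk by $5/3$ in $d=3$. That walk is attached to the free case $N=2$, and its relation to the anisotropy operator is explained in \cite{WF19,KW20,HS20}. What is added here is the use of hyperbolicity to control the interacting theory up to its critical point, together with the arguments of Sections \ref{sec:line} and \ref{sec:singlet}, which turn information on one walk into information on the whole system.

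\bigskip
\noindent\textbf{Outline.} Section \ref{sec:model} contains the definitions and the main results, Theorems \ref{th:1} and \ref{th:2}. Hyperbolicity and the resulting inequalities are proved in Section \ref{sec:hyp}. In Section \ref{sec:rw} we derive the random walk representation and prove Theorem \ref{th:1}. In Section \ref{sec:exp} we bound the duration of the walks. Theorem \ref{th:2} is proved in Sections \ref{sec:line} and \ref{sec:singlet}. An appendix compares our bounds with the $\epsilon$-expansion.

\section{The model and the main results}\label{sec:model}

\subsection{The model}

Let $d\in\{1,2,3\}$ and $\alpha=d/2+\epsilon\le2$, with $\epsilon>0$. Let $J:\Z^d\to[0,\infty)$ be even, with $J(0)=0$ and $J(x)>0$ for $|x|=1$, and assume that
\begin{equation}\label{eq:J}
\sum_xJ(x)\min\{1,|x|^2/R^2\}\le C_JR^{-\alpha}\qquad\text{for all }R\ge1.
\end{equation}
We set $|J|=\sum_xJ(x)$, and we also write $J$ for the matrix $J(x-y)$, restricted to the volume under consideration. The main example is $|J|-J=(-\Delta)^{\alpha/2}$, with $\Delta$ the lattice Laplacian. For $\alpha<2$ one has $J(x)\asymp|x|^{-d-\alpha}$ (see \cite[Section 2]{Sl18}), and this is a lattice regularization of the kinetic term of \cite{GMR21,GMRS24}. For $\alpha=2$ it is the nearest-neighbor model.

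Let $N=2n$ with $n\ge2$. For a finite set $\Lambda\subset\Z^d$, let $\psi_a(x)$, with $x\in\Lambda$ and $1\le a\le N$, be Grassmann variables. We group them into $n$ flavors, $\psi_i^+=\psi_{2i-1}$ and $\psi_i^-=\psi_{2i}$, and define
\begin{equation}
\varrho_i(x)=\psi_i^+(x)\psi_i^-(x),\qquad \OS(x)=\sum_{i=1}^n\varrho_i(x),\qquad \OA(x)=\varrho_1(x)-\varrho_2(x).
\end{equation}
The density $\OS=\frac12\psi^2$ is an $Sp(N)$ singlet. The anisotropy operator $\OA$ is a component of the traceless antisymmetric tensor. Given $\lambda>0$ and a matrix $\D$ on $\C^\Lambda\otimes\C^n$, we let
\begin{equation}\label{eq:Z}
Z_\Lambda(\D)=\int D\psi\,\exp\Big\{(\psi^+,\D\psi^-)-\frac\lambda2\sum_{x\in\Lambda}\OS(x)^2\Big\},
\end{equation}
normalized so that $Z_\Lambda(\D)=\det\D$ at $\lambda=0$. We denote the corresponding expectation by $\langle\cdot\rangle$; a semicolon indicates truncation. The model is obtained by choosing
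\begin{equation}
\D=\D(m,g):=(m-J)\otimes1-1\otimes\diag(g_1,\dots,g_n),\qquad g\in\R^n,\quad\sum_ig_i=0 .
\end{equation}
We call $m$ the mass and $g$ the anisotropy, and we write $|g|=\max_i|g_i|$. At $g=0$ the model is $Sp(N)$ invariant. The weight of the interaction is $e^{-\frac\lambda8\sum_x\psi^4(x)}$. For $N=4,6$ this is the sign of the fixed point coupling of \cite{GMR21} at $\epsilon>0$.

Constants $c,C>0$ may depend on $d,\alpha,J,N,\lambda$ and on the exponent $\phi$ below, but never on $\Lambda$.

\subsection{Susceptibilities and the non-interacting case}

We are interested in the following infinite-volume quantities:
\begin{equation}\label{eq:chi}
\begin{aligned}
\chi_1&=\sum_x\langle\psi_1^+(0)\psi_1^-(x)\rangle, &\chi_{1A}&=-\sum_{x,y}\langle\psi_1^+(0)\psi_1^-(x);\OA(y)\rangle,\\
\chi_S&=-\sum_x\langle\OS(0);\OS(x)\rangle,\qquad&\chi_A&=-\sum_x\langle\OA(0);\OA(x)\rangle .
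\end{aligned}
\end{equation}
Thus $\chi_1$ is the field susceptibility, $\chi_{1A}$ is its response to the anisotropy, and $\chi_S$ is the analogue of the specific heat.

For $\lambda=0$ the critical mass is $m_c(g)=|J|+\max_ig_i$. At $g=0$, with $t=m-m_c(0)$,
\begin{equation}\label{eq:free}
\chi_1=t^{-1},\qquad\chi_{1A}=t^{-1}\chi_1,\qquad\chi_A=\tfrac2n\chi_S ,
\end{equation}
and $\chi_S\asymp t^{-2\epsilon/\alpha}$ in the main example. The \emph{crossover exponent} \cite{FP72} is the number $\phi$ such that, at distance $t$ from criticality, an anisotropy starts to matter when $|g|\approx t^\phi$. In the free theory $\phi=1$.

\subsection{Main results}

\begin{theorem}[Lee--Yang property and existence of the critical point]\label{th:1}
For every $\lambda>0$ and every $g$, the following hold.
\begin{enumerate}
\item[(i)] For every finite $\Lambda$, all the zeros of $m\mapsto Z_\Lambda(\D(m,g))$ are real. If $m_\Lambda(g)$ is the largest one, then $m_c(g):=\sup_\Lambda m_\Lambda(g)$ is finite.
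\item[(ii)] As $\Lambda\uparrow\Z^d$, the expectation of every monomial in the fields converges to an analytic function of $m\in\C\setminus(-\infty,m_c(g)]$.
\item[(iii)] If $t=m-m_c(g)\in(0,1]$, then $c\,t^{-2\epsilon/\alpha}\le\chi_S\le n\,t^{-2}$.
\item[(iv)] If $g=0$, then $0<\chi_1\le1/t$, and the correlation volume $\chi_S/\sup_x|\langle\OS(0);\OS(x)\rangle|$ diverges as $t\downarrow0$.
\end{enumerate}
\end{theorem}

From now on we write $m_c=m_c(0)$ and
\begin{equation}
\phi_0:=\frac{d+\alpha}{3\alpha}=1-\frac{2\epsilon}{3\alpha}\in[\tfrac12,1).
\end{equation}

\begin{theorem}[Anomalous scaling]\label{th:2}
For every $\lambda>0$ and every $\phi\in(\phi_0,1)$ there is a constant $C$ such that:
\begin{enumerate}
\item[(i)] $0\le m_c(g)-m_c\le C|g|^{1/\phi}$ for all $g$.
\end{enumerate}
Moreover, for $g=0$ and $t=m-m_c\in(0,1]$:
\begin{enumerate}
\item[(ii)] $0\le\chi_A\le C\chi_S^{\,\phi}$;
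\item[(iii)] $0\le\chi_{1A}\le C\,t^{-\phi}\chi_1$;
\item[(iv)] $t\chi_1\to0$ as $t\downarrow0$.
\end{enumerate}
In particular, for the nearest-neighbor model on $\Z^3$ these statements hold for every $\phi\in(5/6,1)$.
\end{theorem}

Each of the four statements is false for $\lambda=0$. The first three give the same bound on the crossover exponent, for three different ways of defining it. The last one shows that the Gaussian behavior is lost also for a quantity that does not involve the anisotropy.

\begin{remark}\label{rem:scaling}
To interpret the theorems, suppose that the usual scaling relations hold, and let $\Delta_S,\Delta_A$ be the dimensions of $\OS,\OA$. In the free theory both are equal to $2[\psi]=d-\alpha$. The exponent of $\chi_S$ is then $(d-2\Delta_S)/(d-\Delta_S)$, and the crossover exponent is $(d-\Delta_A)/(d-\Delta_S)$. Our bounds become
\begin{equation}\label{eq:dims}
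\Delta_S\le2[\psi],\qquad\Delta_A-\Delta_S\ge2\epsilon/3 .
\end{equation}
The theorems themselves do not rely on any scaling hypothesis.
\end{remark}

\begin{remark}\label{rem:scope}
For $N=4,6$ and small $\epsilon,\lambda$, the critical point should be governed by the fixed point of \cite{GMR21}. For $N\ge10$ that fixed point has a coupling of the opposite sign, which our method does not cover. At large $N$ we expect the repulsive model to have instead a singularity of Yang--Lee type \cite{Fi78}, where only the density is critical. The theorems hold in both situations and do not distinguish between them. In particular, we prove neither that $\chi_1$ diverges, nor that the first inequality in \eqref{eq:dims} is strict.
\end{remark}

\subsection{Structure of the proof}

The polynomial $Z_\Lambda$ is hyperbolic, so the matrices $\D$ that lie above the critical surface form a convex set. On this set the two-point function is a positive operator, and it satisfies the Lebowitz inequality with the direction reversed. It is also an integral over paths with positive weights. The ratio $\chi_{1A}/\chi_1$ is the mean duration of a path.

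A path acts as an additional mass on all the other paths. By the reversed Lebowitz inequality, it lowers the two-point function at a definite rate. Since the two-point function stays positive, the path cannot last long: its duration is at most of order $t^{-\phi}$, as opposed to $t^{-1}$ in the free theory.

An anisotropy multiplies the weight of a closed path of duration $T$ by at most $\cosh(|g|T)$, so it should be harmless for $|g|\le t^\phi$. The difficulty is that the weights depend on the closed paths self-consistently, and near criticality this feedback amplifies perturbations without bound. We control it by constructing a supersolution of the self-consistency equation, as a convex combination of solutions at all the scales between $t$ and $1$.

\section{Hyperbolicity and correlation inequalities}\label{sec:hyp}

\subsection{Location of the zeros}

For a matrix $\D$ we write $\Re\D=(\D+\D^*)/2$ and $\Im\D=(\D-\D^*)/2i$. Inequalities between matrices are meant in the operator sense, and functions on $\Lambda$ act as multiplication operators. We have $\frac12\OS^2=\sum_{i<j}\varrho_i\varrho_j$, and each term of this sum has square zero. Therefore $Z_\Lambda(\D)=\mathcal Z(\D,\sqrt\lambda)$, where, for $w\in\R^\Lambda$,
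\begin{equation}\label{eq:calZ}
\mathcal Z(\D,w):=\prod_{x\in\Lambda}\prod_{i<j}\big(1-w_x^2\,\partial_{x,i}\partial_{x,j}\big)\det\D ,
\end{equation}
and $\partial_{x,i}$ is the derivative with respect to the diagonal entry labelled by $(x,i)$. Thus $\mathcal Z$ is a linear combination of principal minors of $\D$. It is homogeneous of degree $n|\Lambda|$ in $(\D,w)$, and $\mathcal Z(\D^*,w)=\overline{\mathcal Z(\D,w)}$. For a positive function $\varphi$ on $\Lambda$, inspection of each minor gives
\begin{equation}\label{eq:cov}
\mathcal Z(\varphi\D\varphi,\varphi^2w)=\mathcal Z(\D,w)\prod_x\varphi(x)^{2n},\qquad\mathcal Z(\varphi\D\varphi^{-1},w)=\mathcal Z(\D,w).
\end{equation}

\begin{lemma}\label{lem:stable}
If $\Im\D>0$ and $w\in\R^\Lambda$, then $\mathcal Z(\D,w)\ne0$.
\end{lemma}

\begin{proof}
This is the argument of \cite{LS81}. Call a polynomial stable if it does not vanish when all its variables are in the open upper half-plane. If $0<\delta<\Im\D$, then $z\mapsto\det(\D-i\delta+\diag z)$ is stable and affine in each variable. It suffices to show that, for any two variables $a,b$, the operator $1-w^2\partial_a\partial_b$ preserves these two properties.

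Let $P$ have both, and denote its derivatives by subscripts. We may assume that $P_a\not\equiv0$. Then $P_a=\lim_{s\to\infty}P|_{a=is}/(is)$ is stable, by Hurwitz's theorem. Since $P_a$ is affine in $b$, it follows that $\Im(P_{ab}/P_a)\le0$. Now $P-w^2P_{ab}$ is the value of $P$ when $a$ is replaced by $a-w^2P_{ab}/P_a$, and this number is in the upper half-plane.
\end{proof}

A real homogeneous polynomial $p$ on a real vector space is \emph{hyperbolic} with respect to $e$ if $p(e)>0$ and, for every $X$, the zeros of $s\mapsto p(X+se)$ are real. We shall use two known results.
\begin{itemize}
\item \emph{G\aa rding's theorem} \cite{Ga59}. The set $\mathcal C=\{X:p(X+se)\ne0\text{ for all }s\ge0\}$ is an open convex cone, and it is the connected component of $\{p\ne0\}$ that contains $e$. Moreover, $p$ is hyperbolic with respect to every element of $\mathcal C$. In particular, $p(X+iY)\ne0$ for $X\in\mathcal C$ and all real $Y$.
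\item \emph{The Helton--Vinnikov theorem} \cite{HV07,LPR05}. If $p$ is hyperbolic on $\R^3$ with respect to $(1,0,0)$, and $p(1,0,0)=1$, then $p(x,y,z)=\det(x-yA-zB)$ for two real symmetric matrices $A,B$ of size $\deg p$.
\end{itemize}
By Lemma \ref{lem:stable}, $\mathcal Z$ is hyperbolic with respect to $e=(1,0)$ on the space of pairs $(\D,w)$ with $\D$ Hermitian and $w$ real. Let $\mathcal C$ be its cone. Since $\mathcal Z(Q,0)=\det Q$, the closure of $\mathcal C$ contains $(Q,0)$ for every $Q\ge0$.

\begin{defn}
A Hermitian matrix $\D$ is \emph{admissible} if $(\D,\sqrt\lambda)\in\mathcal C$. We denote the set of admissible matrices by $\mathcal A$.
\end{defn}

The set $\mathcal A$ is open, convex, and stable under addition of positive semidefinite matrices, and $Z_\Lambda>0$ on it. The matrix $\D(m,g)$ is admissible if and only if $m>m_\Lambda(g)$.

\subsection{Inequalities for the two-point function}

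When $Z_\Lambda(\D)\ne0$, define the matrix $\G=\G(\D)$ by $\G_{ba}=\langle\psi_a^+\psi_b^-\rangle=\partial\log Z_\Lambda/\partial\D_{ab}$, where $a,b$ stand for pairs $(x,i)$. At $\lambda=0$ it is equal to $\D^{-1}$. Minors are affine along directions of rank one, so that
\begin{equation}\label{eq:rank1}
Z_\Lambda(\D+\zeta uv^*)=Z_\Lambda(\D)\,\big(1+\zeta(v,\G u)\big).
\end{equation}

\begin{lemma}\label{lem:ineq}
\begin{enumerate}
\item[(a)] Let $t>0$. If $\Re\D-t\in\overline{\mathcal A}$, or if $\pm\Im\D\ge t$, then $Z_\Lambda(\D)\ne0$ and $\|\G\|\le1/t$.
\item[(b)] If $\D\in\mathcal A$, then $\G\ge0$. For $s\ge0$, the matrix $\D-svv^*$ is admissible if and only if $s(v,\G v)<1$.
\item[(c)] If $\D\in\mathcal A$ and $Q\ge0$, then the derivative of $\G$ in the direction $Q$ satisfies
\begin{equation}\label{eq:leb}
-\partial_Q\G\ge\G Q\G\ge0 .
\end{equation}
\end{enumerate}
\end{lemma}

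\begin{proof}
(a) By G\aa rding's theorem or by Lemma \ref{lem:stable}, the left side of \eqref{eq:rank1} does not vanish if $u,v$ are unit vectors and $|\zeta|<t$.

(b) For $u=v$, the expression \eqref{eq:rank1} is positive for all $\zeta\ge0$, so $\G\ge0$. A segment that starts in $\mathcal A$ stays in $\mathcal A$ exactly until $Z_\Lambda$ vanishes.

(c) By linearity we may take $Q=vv^*$. Given a vector $u$, let $U$ be the matrix with columns $u,v$, and let $\Gamma=U^*\G U\ge0$. For a $2\times2$ matrix $M$, every principal minor of $\D+UMU^*$ is an affine function of the entries of $M$ and of $\det M$. Hence
\[
P(M):=Z_\Lambda(\D+UMU^*)/Z_\Lambda(\D)=1+\tr(\Gamma M)+\kappa\det M
\]
for some real $\kappa$. If we apply Lemma \ref{lem:stable} to $\D+i\delta+UMU^*$ and let $\delta\downarrow0$, Hurwitz's theorem shows that $P(M)\ne0$ for $\Im M>0$.

Suppose that $\kappa>\det\Gamma$. Then $\kappa>0$, and
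\[
P(M)=\kappa\det(M+\kappa^{-1}\adj\Gamma)+1-\kappa^{-1}\det\Gamma
\]
vanishes at $M=-\kappa^{-1}\adj\Gamma+is$ for some $s>0$, a contradiction. So $\kappa\le\det\Gamma$. Taking $M$ diagonal, we find
$-\partial_Q(u,\G u)=\Gamma_{11}\Gamma_{22}-\kappa\ge|\Gamma_{12}|^2=(u,\G Q\G u)$.
\end{proof}

\subsection{Dependence of the largest zero on the volume}

For $\Lambda'\subset\Lambda$, extracting the leading coefficient in $s$ from \eqref{eq:calZ} gives
\begin{equation}\label{eq:restrict}
Z_{\Lambda'}(\D|_{\Lambda'})=\lim_{s\to\infty}s^{-n|\Lambda\setminus\Lambda'|}Z_\Lambda(\D+s\one_{\Lambda\setminus\Lambda'}).
\end{equation}
By Lemma \ref{lem:ineq}(a) and Hurwitz's theorem, $m_{\Lambda'}(g)\le m_\Lambda(g)$.

Next, $\D(m,g)\ge m-|J|-|g|$. For a multiple of the identity, $Z_\Lambda$ factorizes over the sites, so such a matrix is admissible above a threshold that does not depend on $\Lambda$. Hence $m_c(g)<\infty$, which completes the proof of Theorem \ref{th:1}(i).

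The function $m_\Lambda(g)$ is convex, because $\mathcal A$ is convex, and it is invariant under permutations of the $g_i$. The average of the permutations of $g$ is $0$. Together with $\D(m+|g|,g)\ge\D(m,0)$, this gives
\begin{equation}\label{eq:trivial}
m_c\le m_c(g)\le m_c+|g| .
\end{equation}

The following estimate is an analogue of the IMS localization formula for Schr\"odinger operators. It is the reason for allowing $w$ to depend on the site.

\begin{lemma}\label{lem:ims}
If $\Lambda_L=\{1,\dots,L\}^d$, then $m_c(g)\le m_{\Lambda_L}(g)+CL^{-\alpha}$.
\end{lemma}

\begin{proof}
Let $\varphi(x)$ be proportional to $\prod_\mu\sin\frac{\pi x_\mu}{L+1}$ on $\Lambda_L$ and zero elsewhere, with $\|\varphi\|_2=1$. Let $\varphi_z=\varphi(\cdot-z)$, so that $\|\varphi-\varphi_z\|_2^2\le C\min\{1,|z|^2/L^2\}$. Fix $\Lambda$ and $m>m_{\Lambda_L}(g)$, and set
\[
X_z=\big(\varphi_z\D(m,g)\varphi_z,\ \sqrt\lambda\,\varphi_z^2\big),\qquad\Lambda^z=\Lambda\cap(\Lambda_L+z).
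\]
By \eqref{eq:cov}, for $s>0$ the number $\mathcal Z(X_z+se)$ is a positive multiple of $Z_{\Lambda^z}(\D(m,g)+s\varphi_z^{-2})$. This is positive, because $m>m_{\Lambda^z}(g)$. Thus $X_z\in\overline{\mathcal C}$. Only finitely many $X_z$ are non-zero, and their sum is in $\overline{\mathcal C}$ as well. It is equal to
\[
\big(\D(m,g)+\mathcal E,\sqrt\lambda\big),\qquad\text{where}\quad\mathcal E(x,y)=\tfrac12J(x-y)\|\varphi-\varphi_{x-y}\|_2^2 .
\]
By \eqref{eq:J} we have $\|\mathcal E\|\le CL^{-\alpha}$, and therefore $m_\Lambda(g)\le m+CL^{-\alpha}$.
\end{proof}

\section{Random walk representation and the critical point}\label{sec:rw}

\subsection{The representation}

A path $\omega$ in $\Lambda$ consists of a sequence of sites $x_0,\dots,x_k$, with $k\ge0$, and of holding times $t_0,\dots,t_k\ge0$. We write $T=T_\omega=\sum_jt_j$ for its duration and $\omega_s$ for its position at time $s$. We denote by $\ell_s(x)$ the time spent at $x$ before time $s$, and we set $\ell_\omega=\ell_T$. The measure on paths from $x$ to $y$ is
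\[
\int_{x\to y}d\omega:=\sum_{k\ge0}\ \sum_{x_0=x,\dots,x_k=y}\ \prod_{j=1}^kJ(x_j-x_{j-1})\int dt_0\cdots dt_k ,
\]
and $\int_{x\to\cdot}$ includes a sum over $y$. For non-negative $f$ and $F$,
\begin{equation}\label{eq:cut}
\int_{x\to\cdot}d\omega\,f(T)\le\int_0^\infty e^{|J|T}f(T)\,dT,\qquad
\int d\omega\int_0^Tds\,F(\omega|_{[0,s]},\omega|_{[s,T]})=\iint d\omega\,d\omega'F(\omega,\omega'),
\end{equation}
where $\omega'$ starts at the endpoint of $\omega$. We refer to the second formula as \emph{cutting}.

We now let the mass be a function $V\in\R^\Lambda$, and we write $Z(V)=Z_\Lambda(\D(V,g))$. We always assume that $V\ge m$ for some constant $m>m_\Lambda(g)$. For $\ell\in\R_+^\Lambda$, define
\begin{equation}\label{eq:W}
W(V;\ell)=e^{-(V,\ell)-\frac\lambda2\|\ell\|_2^2}\,\frac{Z(V+\lambda\ell)}{Z(V)}>0 .
\end{equation}
We also set
\[
G_i(V;x,y)=\langle\psi_i^+(x)\psi_i^-(y)\rangle,\qquad\rho_x(V)=\frac{\partial\log Z}{\partial V(x)}=\sum_iG_i(V;x,x),
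\]
and $K(V;x,y)=-\partial\rho_x/\partial V(y)=-\langle\OS(x);\OS(y)\rangle$. When $g=0$ we drop the index $i$.

\begin{lemma}\label{lem:bfs}
We have
\begin{equation}\label{eq:bfs}
G_i(V;x,y)=\int_{x\to y}d\omega\,e^{g_iT}\,W(V;\ell_\omega).
\end{equation}
More generally, the expectation of any monomial is given by the fermionic Wick rule, in which a product of propagators of flavors $i_j$, from $x_j$ to $y_j$, is replaced by
$\int\prod_jd\omega_j\,e^{g_{i_j}T_{\omega_j}}\,W(V;\sum_j\ell_{\omega_j})$, with $\omega_j:x_j\to y_j$.
\end{lemma}

\begin{proof}
We follow \cite{BFS82}. The interaction in \eqref{eq:Z} is produced by adding $i\sqrt\lambda\sigma$ to $V$ in the free theory and averaging over a standard Gaussian vector $\sigma\in\R^\Lambda$. For large $V$, the free propagator of flavor $i$ is $\int_{x\to y}d\omega\,e^{g_iT-(V+i\sqrt\lambda\sigma,\ell_\omega)}$. If $P$ is the free partition function, a shift of the contour of integration gives
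\[
\mathbb E\big[e^{-i\sqrt\lambda(\sigma,\ell)}P(V+i\sqrt\lambda\sigma)\big]=e^{-\frac\lambda2\|\ell\|_2^2}\,\mathbb E\,P(V+\lambda\ell+i\sqrt\lambda\sigma)=e^{-\frac\lambda2\|\ell\|_2^2}Z(V+\lambda\ell).
\]
This proves the claim for large $V$. After multiplication by $Z(V)$, both sides are entire functions of $V$, by \eqref{eq:cut} and because $\|\ell_\omega\|_2^2\ge T^2/|\Lambda|$.
\end{proof}

The same Gaussian factor makes all the finite-volume integrals below convergent. By Lemma \ref{lem:ineq}, $\rho_x(V)$ is non-negative and decreasing in $V$. Differentiating $\log W$ along the path, we find
\begin{equation}\label{eq:Wexp}
W(V;\ell_\omega)=\exp\int_0^T\big[-V(\omega_s)-\lambda\ell_s(\omega_s)+\lambda\rho_{\omega_s}(V+\lambda\ell_s)\big]ds .
\end{equation}
Hence $W$ is decreasing in $V$, and
\begin{equation}\label{eq:sub}
W(V;\ell+\ell')=W(V;\ell)\,W(V+\lambda\ell;\ell')\le W(V;\ell)\,W(V;\ell'),\qquad W(V;\ell)\ge e^{-(V,\ell)-\frac\lambda2\|\ell\|_2^2}.
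\end{equation}

\subsection{A comparison principle}

Equations \eqref{eq:bfs} and \eqref{eq:Wexp} combine into a closed equation for $\rho$. For a bounded measurable function $r$ on $\Lambda\times\R_+^\Lambda$, let
\begin{align}
\mathcal W_m[r](u;\omega)&=\exp\int_0^T\big[-m-u(\omega_s)-\lambda\ell_s(\omega_s)+\lambda r(\omega_s,u+\lambda\ell_s)\big]ds,\label{eq:calW}\\
\Phi_{m,g}[r](x,u)&=\int_{x\to x}d\omega\,a_g(T)\,\mathcal W_m[r](u;\omega),\qquad a_g(T):=\sum_ie^{g_iT}.
\end{align}
The map $\Phi_{m,g}$ preserves the order of real functions. For $m>m_\Lambda(g)$ it has the fixed point $r_m(x,u):=\rho_x(m+u)$, and $0\le r_m\le n/(m-m_\Lambda(g))$.

\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item[(a)] If $\bar m\in\R$ and there is a bounded $\bar r\ge0$ with $\Phi_{\bar m,g}[\bar r]\le\bar r$, then $m_\Lambda(g)\le\bar m$.
\item[(b)] The function $K(V;x,y)$ is non-negative and decreasing in $V$.
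\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r_m^{(0)}=0$ and $r_m^{(k+1)}=\Phi_{m,g}[r_m^{(k)}]$. By induction, $r_m^{(k)}(x,u)$ is analytic in the half-plane $\Re m>\bar m$, and $|r^{(k)}_m|\le\bar r$ there. For large real $m$ we have $0\le r_m^{(k)}\le r_m\le1$, so that \eqref{eq:cut} gives
\[
\|r_m-r_m^{(k+1)}\|_\infty\le n\lambda\,(m-|J|-|g|-\lambda)^{-2}\,\|r_m-r_m^{(k)}\|_\infty .
\]
Thus $r_m^{(k)}\to r_m$ for large $m$. By Vitali's theorem, $r_m^{(k)}(x,u)$ converges in the whole half-plane to an analytic continuation of the rational function $m\mapsto\rho_x(m+u)$. But $\sum_x\rho_x(m)=\partial_m\log Z(m)$ has a pole at $m_\Lambda(g)$. Hence $m_\Lambda(g)\le\bar m$.

(b) Let $m>\bar m>m_\Lambda(g)$. The argument above, with $\bar r=r_{\bar m}$, shows that $r_m^{(k)}\to r_m$ pointwise. Consider the following property of $r$: for every $v\ge0$, the increment $\delta_vr(x,u)=r(x,u)-r(x,u+v)$ is non-negative and decreasing in $u$. This property is preserved by $\Phi_{m,g}$. Indeed,
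\[
\mathcal W_m[r](u;\omega)-\mathcal W_m[r](u+v;\omega)=\mathcal W_m[r](u;\omega)\Big(1-e^{-(v,\ell_\omega)-\lambda\int_0^T\delta_vr(\omega_s,u+\lambda\ell_s)ds}\Big),
\]
and both factors on the right are non-negative and decreasing in $u$. So $r_m$ has the property, and the claim follows by differentiating at $v=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}}

Item (i) was proved in Section \ref{sec:hyp}. Let $t=m-m_c(g)>0$. By \eqref{eq:restrict}, removing sites amounts to sending their mass to $+\infty$. Therefore $\rho$, $W$ and $K$ increase with $\Lambda$. We use the same symbols for their limits as $\Lambda\uparrow\Z^d$, which are translation invariant.

We shall use the following consequence of monotonicity several times. Let $f_\Lambda(x)\ge0$ be translation covariant and increasing in $\Lambda$, with limit $f$. Then
\begin{equation}\label{eq:bulk}
\frac1{|\Lambda|}\sum_{x\in\Lambda}f_\Lambda(x)\le f,\qquad\lim_{L\to\infty}\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}f_{\Lambda_L}(x)=f .
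\end{equation}

(ii) Each path integral in Lemma \ref{lem:bfs} increases with $\Lambda$. By \eqref{eq:sub} and Lemma \ref{lem:ineq}(a), it is bounded by a power of $1/t$. This proves convergence for real $m>m_c(g)$. If $m$ ranges over a compact subset of $\C\setminus(-\infty,m_c(g)]$, then Lemma \ref{lem:ineq}(a) provides a $\delta>0$ such that $\|\G(\D(m,g)+Q)\|\le1/\delta$ for all $\|Q\|\le\delta$ and all $\Lambda$. By Cauchy's estimate, each derivative of $\log Z_\Lambda$ with respect to the entries of $\D$ is bounded uniformly in $\Lambda$. The correlation functions are polynomials in these derivatives, so Vitali's theorem applies.

(iii) If $E_1,\dots,E_{n|\Lambda|}$ are the zeros of $m\mapsto Z(m)$, then
\begin{equation}\label{eq:zeros}
\sum_{x,y\in\Lambda}K(m;x,y)=\sum_j(m-E_j)^{-2}.
\end{equation}
By \eqref{eq:bulk}, $\chi_S\le nt^{-2}$. For the lower bound we take $\Lambda=\Lambda_L$ with $L=\lceil t^{-1/\alpha}\rceil$ and keep only the largest zero. By Lemma \ref{lem:ims}, $\chi_S\ge L^{-d}(t+CL^{-\alpha})^{-2}\ge c\,t^{-2\epsilon/\alpha}$.

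(iv) Let $g=0$. The infinite-volume kernel $G(x-y)$ is positive, and as an operator it satisfies $0\le G\le1/t$. Hence $0<\chi_1\le1/t$ and $G(y)\le G(0)=\rho/n$.

All the moments of the $\varrho_i(x)$ are non-negative. Indeed, they are the coefficients of the polynomial $z\mapsto Z_\Lambda(\D+\diag z)/Z_\Lambda(\D)$, which is affine in each variable and positive for $z\ge0$. Writing $M(y)=\langle\OS(0)\OS(y)\rangle$, we obtain $0\le K(y)=\rho^2-M(y)\le\rho^2$. It remains to show that $\chi_S/\rho^2\to\infty$.

As $t\downarrow0$, $\rho$ increases. If it stays bounded, the claim follows from (iii). Suppose that $\rho\to\infty$. For $y\ne0$,
\[
Z(m+\lambda\ell)/Z(m)=\big\langle e^{\lambda\sum_x\ell(x)\OS(x)}\big\rangle\ge\lambda^2\ell(0)\ell(y)M(y).
\]
Inserting this in \eqref{eq:bfs}, we get $\rho\ge G(y)\ge c_yM(y)$, with $c_y>0$ independent of $t\le1$. Thus $K(y)/\rho^2\to1$ for every $y\ne0$, and again $\chi_S/\rho^2\to\infty$. \qed

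\section{Exponential moments of the duration of a path}\label{sec:exp}

Throughout this section $g=0$. Our goal is the following bound.

\begin{proposition}\label{prop:exp}
For every $\phi\in(\phi_0,1)$ there is $t_0\in(0,1]$ such that, for all $0<t\le t_0$, all $\Lambda$ and all $x\in\Lambda$,
\begin{equation}\label{eq:exp}
\int_{x\to\cdot}d\omega\,\exp(t^\phi T)\,W(m_c+t;\ell_\omega)\le8/t .
\end{equation}
\end{proposition}

In the free theory the corresponding integral diverges as soon as $t^\phi\ge t$. We first consider paths that stay in a set $B\subset\Lambda$. For $\theta\ge0$, let
\[
h_\theta(V;x)=\int_{x\to\cdot,\ \omega\subset B}d\omega\,e^{\theta T}W(V;\ell_\omega),\qquad S_\theta=\sum_{x\in B}h_\theta(V;x),\qquad q(V)=(\one_B,G(V)\one_B).
\]

\begin{lemma}\label{lem:third}
If $0\le\theta\le\frac12(\lambda/q(V))^{1/3}$, then $S_\theta\le2q(V)$.
\end{lemma}

\begin{proof}
Let $\mathbb E_\theta$ be the expectation with respect to the probability measure $S_\theta^{-1}e^{\theta T}W(V;\ell_\omega)d\omega$ on paths in $B$. Let $X_\theta(\omega)=h_\theta(V+\lambda\ell_\omega;\omega_T)$ be the total weight of the continuations of $\omega$. We write $e^{\theta T}-1=\theta\int_0^Te^{\theta s}ds$ and cut the path at time $s$. By the identity in \eqref{eq:sub},
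\begin{equation}\label{eq:first}
S_\theta-S_0=\theta\,S_\theta\,\mathbb E_\theta X_0 .
\end{equation}
By \eqref{eq:leb}, $-\partial q/\partial V(x)\ge(G\one_B)(x)^2\ge h_0(V;x)^2$. Since $q\ge0$, every path in $B$ satisfies
\[
q(V)\ge q(V)-q(V+\lambda\ell_\omega)\ge\lambda\int_0^Th_0(V+\lambda\ell_s;\omega_s)^2\,ds .
\]
We take the expectation of this inequality and cut at time $s$ again:
\[
q(V)\ge\lambda\,\mathbb E_\theta[X_0^2X_\theta]\ge\lambda\,\mathbb E_\theta[X_0^3]\ge\lambda\,(\mathbb E_\theta X_0)^3 .
\]
So $\theta\,\mathbb E_\theta X_0\le\frac12$, and \eqref{eq:first} gives $S_\theta\le2S_0\le2q(V)$.
\end{proof}

If $B$ has diameter $t^{-1/\alpha}$, then $q\le Ct^{-1-d/\alpha}$, and the lemma allows $\theta$ of order $t^{\phi_0}$. What is left is to remove the restriction to $B$.

\begin{proof}[Proof of Proposition \ref{prop:exp}]
Choose $\kappa>0$ with $\phi_0+(1+d/3)\kappa<\phi$. We assume that $t$ is small, and we set
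\[
m=m_c+t,\qquad\theta=t^\phi,\qquad p=t^{-\kappa},\qquad\delta=t/16,\qquad R=(C_J/\delta)^{1/\alpha}.
\]

\emph{Step 1: removal of the long jumps.} Call a jump long if its length exceeds $R$, and let $J'=J\one_{|x|\le R}$. By \eqref{eq:J}, $\sum_{|x|>R}J(x)\le\delta$. We use primes for the model with hopping $J'$ and mass $m'=m-\delta$. All the previous results apply to it. We have
\begin{equation}\label{eq:sandwich}
m-J\ge m'-J'\ge m_c+(t-2\delta)-J .
\end{equation}
By the second inequality, the primed model is at distance at least $t-2\delta$ from its critical point. Hence $\sum_yG'(x,y)\le2/t$. By the first inequality and \eqref{eq:leb}, $\rho_x(m+u)\le\rho'_x(m'+u)$ for $u\ge0$. Then \eqref{eq:Wexp} gives $W(m;\ell)\le W'(m';\ell)$.

\emph{Step 2: exponential decay.} We use the method of Combes and Thomas \cite{CT73}. Fix $x$ and let $\varphi(y)=e^{|y-x|/R}$. Since $\cosh u-1\le u^2$ for $|u|\le1$, \eqref{eq:J} implies that $\|\Re(\varphi\D'\varphi^{-1})-\D'\|\le\delta$. By \eqref{eq:cov}, $\G(\varphi\D'\varphi^{-1})=\varphi\G(\D')\varphi^{-1}$. Lemma \ref{lem:ineq}(a) bounds the norm of this matrix by $1/(t-3\delta)$, so that
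\begin{equation}\label{eq:CT}
G'(x,y)\le(2/t)\,e^{-|x-y|/R}.
\end{equation}

\emph{Step 3: paths in a ball.} Let
\[
B=\{y\in\Lambda:|y-x|\le pR\},\qquad\partial B=\{y\in B:|y-x|>(p-1)R\}.
\]
Then $|B|\le b:=(3pR)^d$ and $q'\le2b/t$. Moreover,
$\frac12(\lambda t/2b)^{1/3}=c\,t^{\phi_0+d\kappa/3}\ge p\theta$,
so Lemma \ref{lem:third} gives $S'_{p\theta}\le4b/t$.

For $Y\subset B$, let $I(Y)$ be the integral of $e^{\theta T}W(m;\ell_\omega)$ over the paths from $x$ to $Y$ that stay in $B$ and have no long jumps. By Step 1 and H\"older's inequality,
\[
I(Y)\le(4b/t)^{1/p}\Big(\sum_{y\in Y}G'(x,y)\Big)^{1-1/p}.
\]
The first factor tends to $1$ as $t\to0$. For $Y=\partial B$, the sum is at most $2be^{1-p}/t$ by \eqref{eq:CT}, and this tends to $0$. Therefore, for small $t$,
\[
I(B)\le4/t,\qquad I(\partial B)\le1/(4|J|).
\]

\emph{Step 4: arbitrary paths.} Let $M<\infty$ be the maximum over $x\in\Lambda$ of the left side of \eqref{eq:exp}. A path from $x$ that is not counted in $I(B)$ has a first jump that is long or leaves $B$. If this jump is not long, it starts in $\partial B$. We split the path at this jump and use \eqref{eq:sub}:
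\[
M\le\frac4t+\Big(\frac4t\,\delta+\frac1{4|J|}\,|J|\Big)M=\frac4t+\frac M2 .\qedhere
\]
\end{proof}

\section{The critical line and the crossover exponent}\label{sec:line}

In this section we prove items (i)--(iii) of Theorem \ref{th:2}. We fix $\phi_0<\phi'<\phi<1$, so that $\phi'>1/2$. We let $t_0$ be the constant given by Proposition \ref{prop:exp} for the exponent $\phi'$.

\subsection{Construction of a supersolution}

We claim that, for all sufficiently small $t>0$ and all $\Lambda$,
\begin{equation}\label{eq:claim}
|g|\le t^\phi\quad\Longrightarrow\quad m_\Lambda(g)\le m_c+4t .
\end{equation}
This proves Theorem \ref{th:2}(i) for small $g$. The lower bound and the remaining values of $g$ are covered by \eqref{eq:trivial}.

Let $s_j=2^jt$ for $0\le j\le k$, where $k$ is the largest integer with $s_k\le t_0$. Set
\[
T_j=6\log(1/t)\,s_j^{-\phi'},\qquad c_j=5|g|^2T_{j-1}^2\quad(1\le j\le k),\qquad c_0=1-\sum_{j\ge1}c_j .
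\]
At mass $m_c+s_j$, paths of duration larger than $T_j$ are negligible. Note that $|g|T_0\to0$ as $t\to0$, and that $\sum_j2^{j(1-2\phi')}<\infty$. Hence, for small $t$,
\begin{equation}\label{eq:small}
c_0\ge\tfrac12,\qquad\sum_{j\ge0}c_js_j\le2t,\qquad|g|^2T_k\le t,\qquad|g|\le\tfrac12s_j^{\phi'}\quad\text{for all }j.
\end{equation}

In the rest of this subsection, $\rho$ and $W$ refer to the \emph{isotropic} model. Define
\[
\bar r(x,u)=\frac t\lambda+\sum_{j=0}^kc_j\,\rho_x(m_c+s_j+u),\qquad\bar m=m_c+t+|g|^2T_k+\sum_{j=0}^kc_js_j\le m_c+4t .
\]
By Lemma \ref{lem:comp}(a), it is enough to show that $\Phi_{\bar m,g}[\bar r]\le\bar r$.

Fix $u$ and $\omega$, and write $W_j=W(m_c+s_j+u;\ell_\omega)$, so that $W_0\ge W_1\ge\dots\ge W_k$. By \eqref{eq:Wexp} and \eqref{eq:calW},
\[
\overline W:=\mathcal W_{\bar m}[\bar r](u;\omega)=e^{-|g|^2T_kT}\prod_jW_j^{c_j}.
\]
Since $\sum_ig_i=0$, convexity gives $a_g(T)\le n\cosh(|g|T)$. The point of the construction is that the gap between the geometric and the arithmetic mean of the $W_j$ can absorb this factor. Precisely, we claim that
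\begin{equation}\label{eq:pointwise}
a_g(T)\,\overline W\le n\sum_jc_jW_j+2nt^3\sum_j\exp(s_j^{\phi'}T)\,W_j .
\end{equation}
There are three cases.
\begin{enumerate}
\item Suppose that $T<T_k$. Then $\cosh(|g|T)\le e^{|g|^2T_kT}$, and \eqref{eq:pointwise} follows from the inequality between the geometric and the arithmetic mean.
\item Suppose that $T_j\le T<T_{j-1}$ for some $j\ge1$, and that $W_j\le W_0/2$. Take the weight $c_j$ carried by $W_j$ and an equal part of the weight $c_0$ carried by $W_0$, and move both to the value $(W_0+W_j)/2$. The arithmetic mean does not change, while the geometric mean is multiplied by
\[
\Big(\frac{(W_0+W_j)^2}{4W_0W_j}\Big)^{c_j}\ge(9/8)^{c_j}\ge e^{c_j/10}\ge e^{|g|^2T^2/2}\ge\cosh(|g|T).
\]
Therefore $\cosh(|g|T)\prod_iW_i^{c_i}\le\sum_ic_iW_i$.
\item In all the other cases there is a $j\ge0$ with $T\ge T_j$ and $W_0\le2W_j$. Then $\overline W\le2W_j$. By \eqref{eq:small}, $\cosh(|g|T)\le\exp(s_j^{\phi'}T-\frac12s_j^{\phi'}T_j)=t^3\exp(s_j^{\phi'}T)$.
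\end{enumerate}

We integrate \eqref{eq:pointwise} over the paths from $x$ to $x$. By \eqref{eq:bfs}, the first sum gives $\sum_jc_j\rho_x(m_c+s_j+u)$. Since $W$ is decreasing in $u$, Proposition \ref{prop:exp} bounds the contribution of the second sum by $2nt^3\sum_j8/s_j\le32nt^2$. For small $t$ this is at most $t/\lambda$. Thus $\Phi_{\bar m,g}[\bar r]\le\bar r$, and \eqref{eq:claim} is proved. \qed

\subsection{The susceptibilities of the anisotropy operator}

\emph{Proof of Theorem \ref{th:2}(ii).} Let $\tau=(1,-1,0,\dots,0)$. We apply the Helton--Vinnikov theorem to
\[
p(m,y,z)=\mathcal Z\big((m-yJ)\otimes1-z\,1\otimes\diag\tau,\ y\sqrt\lambda\big).
\]
It gives real symmetric matrices $A,B$ of size $n|\Lambda|$ with $Z_\Lambda(\D(m,z\tau))=\det(m-A-zB)$. The largest eigenvalue of $A+zB$ is $m_\Lambda(z\tau)$. By item (i), it is at most $m_c+C|z|^{1/\phi}$.

Fix $m>m_c$, and choose a basis in which $E:=m-A$ is diagonal, with entries $e_i>0$. For $s>0$, the choice $z=\pm(s/C)^\phi$ shows that $\pm B\le(C/s)^\phi(E+s)$. Equivalently, the norm of $(E+s)^{-1/2}B(E+s)^{-1/2}$ is at most $(C/s)^\phi$. We take $s=e_i$ and look at the $i$-th row of this matrix:
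\[
\sum_{j:\,e_j\ge e_i}\frac{B_{ij}^2}{4e_ie_j}\le\sum_j\frac{B_{ij}^2}{2e_i(e_i+e_j)}\le(C/e_i)^{2\phi}.
\]
Therefore, by symmetry in $i,j$ and by H\"older's inequality,
\[
-\sum_{x,y\in\Lambda}\langle\OA(x);\OA(y)\rangle=-\partial_z^2\log Z_\Lambda\big|_{z=0}=\sum_{i,j}\frac{B_{ij}^2}{e_ie_j}\le C'\sum_ie_i^{-2\phi}\le C'(n|\Lambda|)^{1-\phi}\Big(\sum_ie_i^{-2}\Big)^\phi .
\]
The last sum is \eqref{eq:zeros}. By Lemma \ref{lem:bfs},
\[
-\langle\OA(x);\OA(y)\rangle=2\int_{x\to y}d\omega\int_{y\to x}d\omega'\,W(m;\ell_\omega+\ell_{\omega'}),
\]
which is non-negative and increasing in $\Lambda$. We divide by $|\Lambda|$ and use \eqref{eq:bulk}. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{th:2}(iii).} In the Wick rule for $\chi_{1A}$, the self-contractions of $\varrho_1$ and $\varrho_2$ cancel. Lemma \ref{lem:bfs} and cutting then give
\begin{equation}\label{eq:chi1A}
\chi_{1A}=\int_{0\to\cdot}d\omega\,T\,W(m;\ell_\omega).
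\end{equation}
By \eqref{eq:sub}, $\chi_{1A}\le\chi_1^2\le\chi_1/t$, which settles the case $t\ge t_0$. The paths with no jumps show that $\chi_1\ge c$ for $t\le1$. For $t\le t_0$, Jensen's inequality and Proposition \ref{prop:exp} give
\[
\chi_{1A}/\chi_1\le t^{-\phi'}\log\big(8/(t\chi_1)\big)\le Ct^{-\phi},
\]
as claimed. \qed

\section{Failure of the Gaussian law for the field susceptibility}\label{sec:singlet}

It remains to prove Theorem \ref{th:2}(iv). Let $g=0$ and $m=m_c+t$. In infinite volume, consider the total weight of two paths that start at $0$ and at $x$:
\[
Y_t(x)=\int_{0\to\cdot}d\omega\int_{x\to\cdot}d\omega'\,W(m;\ell_\omega+\ell_{\omega'})\le\chi_1(t)^2 .
\]
This is an even function of $x$. Reversing $\omega$ and using \eqref{eq:chi1A}, we see that $Y_t(0)=\chi_{1A}$.

\begin{lemma}\label{lem:Y}
\begin{enumerate}
\item[(a)] For fixed $t$, $Y_t(x)\to\chi_1(t)^2$ as $|x|\to\infty$.
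\item[(b)] For fixed $x$, $t^2Y_t(x)\to0$ as $t\downarrow0$.
\item[(c)] The function $t\chi_1(t)$ is non-decreasing. For $0<t'<t$ and all $x$,
\[
|t^2Y_t(x)-t'^2Y_{t'}(x)|\le16\sqrt{t\chi_1(t)-t'\chi_1(t')} .
\]
\end{enumerate}
\end{lemma}

The theorem follows from this lemma. Let $z=\lim_{t\downarrow0}t\chi_1(t)$. In (c) we let first $t'\downarrow0$ and then $|x|\to\infty$. By (b) and (a), we obtain $(t\chi_1(t))^2\le16\sqrt{t\chi_1(t)-z}$. Letting $t\downarrow0$, we conclude that $z=0$.

\begin{proof}[Proof of Lemma \ref{lem:Y}]
(a) By \eqref{eq:W} and Lemma \ref{lem:comp}(b),
\[
0\le\log\frac{W(m;\ell)W(m;\ell')}{W(m;\ell+\ell')}\le\lambda(\ell,\ell')+\lambda^2\sum_{y,y'}\ell(y)K(y-y')\ell'(y').
\]
Since $K$ is summable, the right side tends to $0$ when $\ell'$ is translated to infinity. The claim follows by dominated convergence.

\smallskip
(b) We first show that, for all sites $x_0$ and $y$,
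\begin{equation}\label{eq:loctime}
\int_{x_0\to\cdot}d\omega\,\ell_\omega(y)\,W(m;\ell_\omega)\le(2+1/\lambda)\chi_1 .
\end{equation}
It suffices to do so in finite volume. Let $\mathcal I(\omega)$ be the set of times $s$ with $\omega_s=y$ and $1\le\ell_s(y)\le2$. Its measure is at most $1$, and
\[
(\ell_\omega(y)-2)_+\le\int_{\mathcal I(\omega)}\big(\ell_\omega(y)-\ell_s(y)\big)ds .
\]
Cut the path at a time $s\in\mathcal I(\omega)$, and let $V=m+\lambda\ell_s$. Since $V(y)\ge m+\lambda$, Lemma \ref{lem:ineq}(b) gives $G(V;y,y)\le1/\lambda$. By one more cutting and \eqref{eq:sub}, the continuation $\omega'$ satisfies
\[
\int_{y\to\cdot}d\omega'\,\ell_{\omega'}(y)\,W(V;\ell_{\omega'})\le\frac1\lambda\int_{y\to\cdot}d\omega'\,W(V;\ell_{\omega'}).
\]
Undoing the first cut, we get $\int d\omega\,(\ell_\omega(y)-2)_+W\le\lambda^{-1}\int d\omega\,|\mathcal I(\omega)|\,W\le\chi_1/\lambda$. This proves \eqref{eq:loctime}.

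Now fix a chain $0=y_0,\dots,y_k=x$ of distinct nearest neighbors, and a number $M>0$. Consider the pairs $(\omega,\omega')$ that spend a total time larger than $M$ on the chain. By \eqref{eq:sub} and \eqref{eq:loctime}, they contribute at most $C_x\chi_1^2/M$ to $Y_t(x)$. For any other pair, we attach the chain to the beginning of $\omega'$, with holding times in $[0,1]$ at $y_0,\dots,y_{k-1}$. This operation is injective and produces a pair that is counted in $Y_t(0)$. By \eqref{eq:sub}, it multiplies $W$ by at least $c_xe^{-\lambda M}$. Hence
\[
Y_t(x)\le C_xe^{\lambda M}\chi_{1A}+C_x\chi_1^2/M .
\]
By Theorem \ref{th:2}(iii), $t^2\chi_{1A}\to0$. Therefore $\limsup_{t\downarrow0}t^2Y_t(x)\le C_x/M$, and $M$ is arbitrary.

\smallskip
(c) We work in $\Lambda=\Lambda_L$. Let $\D_c=\D(m_c,0)\in\overline{\mathcal A}$, and let $v=|\Lambda|^{-1/2}\one_\Lambda\otimes(1,0,\dots,0)$. Let $Q=P\otimes\diag\tau$, where $P(y,y')=\frac12(\delta_{y-y',x}+\delta_{y'-y,x})$, so that $\|Q\|\le1$. Define
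\[
H_t(a)=t\,\big(v,\G(\D_c+t(1+aQ))v\big).
\]
By Lemma \ref{lem:ineq}(a), $H_t$ is analytic for $|a|<1$, and $|H_t(a)|\le2$ for $|a|\le\frac12$.

Let $a\in(-1,1)$ and $s\ge0$. By Lemma \ref{lem:ineq}(b), $sH_t(a)<1$ if and only if $\D_c+t(1+aQ-svv^*)$ is admissible. Since $\mathcal A$ is open and convex, and $\D_c\in\overline{\mathcal A}$, this property is inherited by every $t'\in(0,t)$. Hence $f:=H_t-H_{t'}$ is non-negative on $(-1,1)$.

Cauchy's estimates give $|f'(0)|\le8$, and $|f''(a)|\le128$ for $|a|\le\frac14$. So $0\le f(0)+af'(0)+64a^2$ for real $a$ in this range. The choice $a=-f'(0)/128$ yields $|f'(0)|\le16\sqrt{f(0)}$.

Finally, we compute $H'_t(0)$ by Lemma \ref{lem:bfs}. The self-contraction of $(\psi^+,Q\psi^-)$ vanishes, because $\sum_i\tau_i=0$. Thus
\[
H_t'(0)=-\frac{t^2}{|\Lambda|}\sum_{y,y'\in\Lambda}P(y,y')\int_{y\to\cdot}d\omega\int_{y'\to\cdot}d\omega'\,W(m_c+t;\ell_\omega+\ell_{\omega'}).
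\]
By \eqref{eq:bulk}, $H_t(0)\to t\chi_1(t)$ and $H_t'(0)\to-t^2Y_t(x)$ as $L\to\infty$. This proves (c), and completes the proof of Theorem \ref{th:2}.
\end{proof}

\appendix

\section{Comparison with the \texorpdfstring{$\epsilon$}{epsilon}-expansion}

This appendix is a consistency check and is not used in the proofs. At the fixed point of \cite{GMR21}, it is proved in \cite{GMRS24} that
\[
\Delta_S=2[\psi]-2\epsilon\,\frac{N-2}{8-N}+O(\epsilon^2).
\]
At one loop, the anomalous dimensions of the traceless and the singlet bilinear in the $O(M)$ model are in the ratio $2:(M+2)$. Setting $M=-N$, one finds formally
\[
\Delta_A=2[\psi]+\frac{4\epsilon}{8-N}+O(\epsilon^2),\qquad\Delta_A-\Delta_S=\frac{2N}{8-N}\,\epsilon+O(\epsilon^2).
\]
For $N=4,6$ these values satisfy \eqref{eq:dims}. If they are continued to $N=2$, both inequalities in \eqref{eq:dims} become equalities at first order in $\epsilon$. This is the case related to the loop-erased random walk. For $d=3$ and $\alpha=2$, the number $\alpha\phi_0=5/3$ is Lawler's bound on its growth exponent.

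\end{document}
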